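# An exact bound on the size of wormholes supported by the quantized electromagnetic field

Claude

*Autonomous unpublished manuscript*

## Abstract

A lower bound on the radial null energy of the quantized Maxwell field is proved for static, spherically symmetric wormholes with two asymptotically flat ends. The proof uses no short sampling time assumption, no expansion in curvature and no cutoff. For any Hadamard state, the semiclassical Einstein equation then limits the throat radius to the Planck length, times a logarithmic factor and powers of two dimensionless shape parameters. The bound involves neither the thickness of the exotic region nor the length of the throat. Curvature is restricted only if the action contains an $R^2$ term. Macroscopic Visser–Kar–Dadhich (VKD) wormholes are excluded however thin their exotic band, and the slow flaring used by Kuhfittig does not evade the bound.

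## 1. Introduction

A traversable wormhole must violate the null energy condition (NEC), $T_{ab}k^ak^b\ge0$ for null $k^a$ (Morris & Thorne, 1988). Quantum fields can violate it, within limits set by quantum inequalities (QIs) (Ford, 1978). Ford & Roman (1996) applied these limits to wormholes. Fewster & Roman (2005a,b) then used their null-contracted QI for the free scalar field to obtain

$$\frac{\ell_{min}^2}{r_0}\sqrt{1-b_0'}\lesssim10^5\,l_p .\tag{1}$$

Here $r_0$ is the throat radius, $\ell_{min}$ the smallest local geometric scale, $b_0'$ the slope of the shape function at the throat, and $l_p$ the Planck length. This leaves three gaps:

- It assumes that flat spacetime QIs hold in curved spacetime for short sampling times.
- It permits a large wormhole whose exotic matter lies in a very thin band, so that $\ell_{min}\ll r_0$.
- It permits a large wormhole that flares out very slowly, and says nothing when $b_0'=1$.

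Later work has addressed these gaps in part. Fewster & Smith (2008) proved absolute QIs in curved spacetime, with bounds expressed through the Hadamard parametrix. Kontou & Olum (2015) evaluated a null-contracted version to first order in the curvature, assuming bounds on three of its derivatives. Their proof of the averaged NEC needs a background obeying the null convergence condition, which a wormhole does not. Flanagan & Wald (1996) treated back-reaction perturbatively about flat space.

Two-ended macroscopic wormholes would be excluded by the conjectures of Yurtsever (1995) or Graham & Olum (2007), or by the generalized second law (Wall, 2010). Smeared null energy conditions (Freivogel & Krommydas, 2018) have been derived in Minkowski space (Fliss & Freivogel, 2022; Fliss et al., 2023); Kontou (2024) reviews their use for wormholes. On the other side, vacuum stresses can be exotic at a throat, both for the electromagnetic field (Khatsymovsky, 1994) and for scalar fields (Jiang & Jiang, 2026).

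We close all three gaps for the electromagnetic field on two-ended wormholes. The result, stated fully in Theorem 2, is

$$r_0^2\le C\,\kappa^2\eta^3\left(1+|\beta|+\ln\frac{r_0}{l_p}\right)l_p^2 .\tag{2}$$

Here $C$ is a universal constant and $\beta$ is the Weyl-squared coupling. The number $\kappa$ is the largest rate of change of the radius along a radial light ray, and $\eta$ measures cancellation between positive and negative null energy. For the standard models $\kappa=\eta=1$.

The method is to compare the given state with the ground state, split the field into partial waves, and restrict each wave to a null line. The restriction follows Wald & Yurtsever (1991), and the low partial waves obey a bound of the type found by Flanagan (1997). Summing that bound over all waves diverges, which is why Fliss & Freivogel (2022) need a transverse cutoff. The new step is an exact identity, Eq. (20), which makes the sum converge without any control on the smoothness of the throat.

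We set $\hbar=c=1$. The letter $C$ denotes universal positive constants which may change from line to line.

## 2. Morris–Thorne wormholes

Consider a smooth metric on $\mathbb R^2\times S^2$,

$$g=-e^{2\Phi(\ell)}dt^2+d\ell^2+r(\ell)^2d\Omega^2,\qquad \min r=r_0>0 .\tag{3}$$

The shape function $b$ is given by $(dr/d\ell)^2=1-b/r$. By asymptotic flatness we mean that, as $\ell\to\pm\infty$, $dr/d\ell\to\pm1$, $\Phi$ has finite limits, and $r\,d\Phi/d\ell$ stays bounded. We rescale $t$ so that $\sup\Phi=0$. Neither reflection symmetry nor a unique throat is assumed.

Radial light rays have affine parameter $d\lambda=e^\Phi d\ell$. In terms of the total density $\rho$ and radial pressure $p_r$,

$$R_{\lambda\lambda}=-2r_{\lambda\lambda}/r=8\pi l_p^2e^{-2\Phi}(\rho+p_r).$$

Integration by parts gives $\int R_{\lambda\lambda}d\lambda=-2\mathcal E$, where $\mathcal E=\int(r_\lambda/r)^2d\lambda>0$. Define

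$$\kappa=\sup|r_\lambda|,\qquad \eta=\frac{\int|R_{\lambda\lambda}|\,d\lambda}{\left|\int R_{\lambda\lambda}\,d\lambda\right|}.\tag{4}$$

Both are at least 1. We take $\eta$ finite, since otherwise (2) is empty.

The field equation is

$$G_{ab}=8\pi l_p^2\left(\langle T_{ab}\rangle_\omega+\alpha H^{(1)}_{ab}+\beta H^{(2)}_{ab}+T^{cl}_{ab}\right).\tag{5}$$

Here $\omega$ is any Hadamard state of the free Maxwell field; it need not be stationary or symmetric. Its stress tensor is renormalized by Hadamard subtraction (Brown & Ottewill, 1986) with length scale $l_p$, in the convention where the trace has no $\Box R$ term. The tensors $H^{(1)}$ and $H^{(2)}$ are the variations of $\int R^2$ and $\int\mathcal C^2$, with $\mathcal C$ the Weyl tensor, so all renormalization freedom relevant here lies in $\alpha,\beta$. The source $T^{cl}$ is any other matter obeying the NEC in radial directions.

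### 2.1 A conformal frame

Choose units with $r_0=1$ and put

$$y=1/r,\quad W=e^{2\Phi}y^2,\quad dx=e^{-\Phi}d\ell,\quad d\sigma=W\,dx,\quad u=t-x .$$

Then $\tilde g=y^2g=\gamma+d\Omega^2$, with

$$\gamma=W(-dt^2+dx^2)=-W\,du^2-2\,du\,d\sigma .\tag{6}$$

From now on a prime on a function means $d/d\sigma$, and $k=\partial_\sigma$ at fixed $u$ is the radial null vector. The scalar curvature of $\gamma$ is $R_\gamma=-W''$.

The coordinate $\sigma$ ranges over a bounded interval $I$. Near its ends, $y$ is comparable to the distance to the endpoint, and $W'=O(y)$. We extend $y$ and $W$ by zero outside $I$. Since $y'=-r_\lambda$,

$$0\le W\le y^2\le1,\quad |y'|\le\kappa,\quad \int_I y'^2=-\int_I yy''=\mathcal E,\quad \int_I y|y''|=\eta\mathcal E .\tag{7}$$

The Maxwell field and the Hadamard condition are conformally invariant. We use the standard transformation law for the stress tensor (Brown & Ottewill, 1985; Mazur & Mottola, 2001; Komargodski & Schwimmer, 2011). If $g=e^{2\varphi}\tilde g$, then $e^{2\varphi}\langle T_{ab}\rangle_\omega-\langle\tilde T_{ab}\rangle_\omega$ is obtained by varying $\tilde g$, at fixed $\varphi$, in a local action. Its Lagrangian is a linear combination, with fixed numerical coefficients, of

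$$\varphi\,\tilde{\mathcal C}^2,\quad \varphi\tilde E,\quad \tilde G^{ab}\nabla_a\varphi\nabla_b\varphi,\quad(\nabla\varphi)^2\tilde\Box\varphi,\quad(\nabla\varphi)^4,$$

where $\tilde E$ is the Euler density. For (6), with $\varphi=-\ln y$, these equal

$$\tfrac13\varphi(2-W'')^2,\quad-4\varphi W'',\quad-W\varphi'^2,\quad W\varphi'^2(W\varphi')',\quad W^2\varphi'^4 .$$

The $\alpha$ and $\beta$ terms have Lagrangians $(r^2R)^2$ and $\frac13(2-W'')^2$, with $r^2R=2-W''-6(Wr')'/r$.

Because $R_{kk}=2y''/y$, Eq. (5) implies

$$\langle\tilde T_{kk}\rangle_\omega\le\frac{y''}{4\pi l_p^2y^3}-\mathcal G(\sigma),\tag{8}$$

where $\mathcal G$ collects the local terms. The variation $\delta W=F$ gives $\delta\tilde g_{ab}=-Fk_ak_b$, so it picks out the $kk$ component. Hence, for $F\in C_0^\infty(I)$, $\int F\mathcal G$ is a fixed linear combination of

$$\begin{gathered}\int\varphi F'',\quad\int W(\varphi F'')'',\quad\int F\varphi'^2,\quad\int FW\varphi'^2\varphi'',\quad\int FW\varphi'^4,\\ \beta\int WF'''',\qquad\alpha\int r^2R\left[F''+6(Fr')'/r\right].\end{gathered}\tag{9}$$

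## 3. An exact null-contracted inequality

We write $\hat F(\xi)=\int Fe^{i\xi\sigma}d\sigma$ and $\|F\|_s^2=\int|\xi|^{2s}|\hat F|^2d\xi/2\pi$. The $L^2$ norm is $\|\cdot\|$ and $H^s$ is the usual Sobolev space.

### 3.1 Reduction to the ground state

On $\tilde g$, the radiative part of the Maxwell field consists of two sets of partial waves for each $l\ge1$. Each wave is a canonical scalar field $\psi$ on $\gamma$, with mass $m_l=\sqrt{l(l+1)}$. The angular components $\mathcal F_{ki}$ of the field strength are sums of $\partial_\sigma\psi$ times orthonormal vector harmonics, and $\tilde T_{kk}=\sum_i\mathcal F_{ki}^2$. The Coulomb and monopole fields do not enter.

Let $\omega_0$ put every wave in its ground state. Ground states are Hadamard (Sahlmann & Verch, 2000). Along a static worldline write

$$\sum_i\langle\mathcal F_{ki}(t)\mathcal F_{ki}(t')\rangle_0=\int e^{-i\nu(t-t')}d\mu(\nu),$$

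where $\mu$ is a polynomially bounded positive measure on $(0,\infty)$. The difference QI for a sum of squares (Fewster, 2000; Fewster & Pfenning, 2003) states that, for real $h\in C_0^\infty(\mathbb R)$,

$$\int h^2\left(\langle\tilde T_{kk}\rangle_\omega-\langle\tilde T_{kk}\rangle_0\right)dt\ge-\frac1\pi\int d\mu(\nu)\int_\nu^\infty|\hat h(\xi)|^2d\xi .$$

Replace $h(t)$ by $\tau_0^{-1/2}h(t/\tau_0)$. The inner integral then starts at $\nu\tau_0$, so the right side tends to zero as $\tau_0\to\infty$, by dominated convergence. Thus *any time-independent upper bound on $\langle\tilde T_{kk}\rangle_\omega$ also bounds $\langle\tilde T_{kk}\rangle_0$.* Fewster & Roman (2005a) also used a comparison with the ground state, to support their assumption. What is needed next is a lower bound on the ground state value.

### 3.2 Partial waves

Let $T_m(\sigma)$ be the renormalized ground state value of $(\partial_\sigma\psi)^2$ for mass $m$. We claim that

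$$\langle\tilde T_{kk}\rangle_0=\frac1{2\pi}\sum_{l\ge1}(2l+1)\left[T_{m_l}+\frac{W''''}{120\pi m_l^2}\right]+\beta_0W'''',\tag{10}$$

with locally uniform convergence, where $\beta_0$ is a constant and $|\beta_0|\le C(1+|\ln l_p|)$.

In imaginary time, $\gamma$ becomes a complete surface and $k$ a complex null vector. Let $h(s)$ be the coincidence limit of $\nabla_k\nabla_{k'}$ applied to the heat kernel of this surface. The singular terms of the short-time expansion drop out, because $\gamma(k,k)=0$ and the Ricci tensor of $\gamma$ is proportional to $\gamma$. The first surviving term comes from the heat coefficient $a_1$, for which $[\nabla_k\nabla_{k'}a_1]=\frac1{30}\nabla_k\nabla_kR_\gamma$ (Christensen, 1976). Hence

$$h(s)=h_0+O(s),\qquad h_0=-\frac{W''''}{120\pi},\qquad T_m=\int_0^\infty e^{-sm^2}h(s)\,ds .$$

Also $h$ is bounded for large $s$. These estimates are locally uniform in $\sigma$.

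Split the points in $\sum_i\mathcal F_{ki}^2$ by an angle $\vartheta$. The expectation value is $\int_0^\infty h(s)\,\mathsf K_s(\vartheta)\,ds$, where $\mathsf K_s$ is the traced heat kernel for 1-forms on $S^2$. It satisfies

$$|\mathsf K_s(\vartheta)|\le\mathsf K_s(0)=\frac1{2\pi}\sum_{l\ge1}(2l+1)e^{-sm_l^2}.$$

By dominated convergence, the part containing $h-h_0$ tends to the sum in (10) as $\vartheta\to0$. The rest is $h_0(-\pi^{-1}\ln\vartheta+\text{const})+o(1)$.

Up to $o(1)$, the Hadamard subtraction consists of terms $\vartheta^{d-4}$ and $\vartheta^{d-4}\ln(\vartheta/l_p)$. Their coefficients are curvature polynomials of dimension $d\le4$, bilinear in $k$. On the product metric both factors of $k$ must be contracted with derivatives of $R_\gamma$. So only $\nabla_k\nabla_kR_\gamma=-W''''$ occurs, with $d=4$. The same holds for the finite local terms. The logarithms of $\vartheta$ cancel since $\omega_0$ is Hadamard, and (10) follows.

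### 3.3 The two-point function on a null line

Let $p=i\partial_\sigma$ on $L^2(\mathbb R,d\sigma)$, with generalized eigenfunctions $e_q=(2\pi)^{-1/2}e^{-iq\sigma}$. Write $\phi_\pm$ for the parts of $\phi$ with $\pm p>0$. Forms are antilinear in their first argument.

**Lemma 1.** *For each $m\ge1$ there is a bounded Hermitian form $K$ on $H^1(\mathbb R)$, with $K(\bar\phi,\bar\chi)=\overline{K(\phi,\chi)}$, such that $K$ and $Z=K+|p|$ satisfy:*

*(a) $Z\pm p\ge0$.*

*(b) $K\le p^2/m$.*

*(c) $Z(D\phi,\chi)=Z(\phi,D\chi)$, where $D=Wp+m^2p^{-1}$, whenever $\phi,\chi\in H^2$ and $p^{-1}\phi,p^{-1}\chi\in L^2$.*

*(d) Near the diagonal of $I\times I$, $K$ has a smooth kernel with $K(\sigma,\sigma)=4T_m(\sigma)$.*

*Proof.* First replace $W$ by a smooth function on $\mathbb R$ with values in $(0,1]$, constant outside a compact set. Define

$$A=pWp+m^2,\qquad S=A^{-1/2}pA^{-1/2},\qquad Z=A^{1/2}|S|A^{1/2}.$$

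The operator $S$ is bounded and self-adjoint. Complex conjugation preserves $A$ and reverses $p$, so $Z$ is real. Since $Z\pm p=A^{1/2}(|S|\pm S)A^{1/2}$, (a) holds.

Next, $pD=A$ gives $SA^{1/2}D\phi=A^{1/2}\phi$. Both sides of (c) therefore equal $\langle A^{1/2}\phi,\operatorname{sgn}(S)A^{1/2}\chi\rangle$.

Part (b) is an instance of the monotonicity of the operator geometric mean (Pusz & Woronowicz, 1975). Directly, $|S|=\frac2\pi\int_0^\infty S^2(1+z^2S^2)^{-1}dz$ gives

$$Z(\phi,\phi)=\frac2\pi\int_0^\infty dz\inf_{v\in H^1}\left\{\langle pv,A^{-1}pv\rangle+z^{-2}\|A^{1/2}(\phi-v)\|^2\right\}.$$

Insert $A^{-1}\le m^{-2}$ and $A\le p^2+m^2$, and evaluate the infimum in Fourier space. The result is

$$Z\le|p|\sqrt{1+p^2/m^2}\le|p|+p^2/m .$$

For (d), put $\mathsf H=-\partial_x^2+m^2W$. Then $A-2\nu p=e^{-i\nu x}W^{-1}(\mathsf H-\nu^2)e^{i\nu x}$, so the kernels obey

$$(A-2\nu p)^{-1}(\sigma,\sigma')=e^{-i\nu(x-x')}(\mathsf H-\nu^2)^{-1}(x,x').$$

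This holds for nonzero imaginary $\nu$, where both sides are the decaying Green function, and hence for all non-real $\nu$. The ground state two-point function is $\int_0^\infty e^{-i\nu(t-t')}\delta(\mathsf H-\nu^2)\,d\nu$. Taking the discontinuity across the real axis shows that it equals

$$\int_0^\infty e^{-i\nu(u-u')}A^{-1/2}\delta(1-2\nu S)A^{-1/2}\,d\nu .$$

Apply $p$ on both sides and set $u=u'$. Using $A^{-1/2}p=SA^{1/2}$, we find

$$\langle\partial_\sigma\psi\,\partial_{\sigma'}\psi\rangle_0\big|_{u=u'}=\tfrac14(Z+p).\tag{11}$$

Near the diagonal, the Hadamard form is $-(4\pi)^{-1}U\ln\Gamma$ plus a smooth remainder. Here $\Gamma=-2\Delta u\,(\Delta\sigma+O(\Delta u))$ is the squared interval and $U=1+O(\Gamma)$. As $\Delta u\to0$, the singular part contributes $-(4\pi)^{-1}(\Delta\sigma-i0)^{-2}$ to (11). This is the kernel of $\frac14(|p|+p)$. So $K/4$ is the differentiated remainder, which proves (d).

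Now return to the true $W$. Fix a smooth nondecreasing function $\zeta$ with $\zeta(z)=0$ for $z\le\frac12$ and $\zeta(z)=1$ for $z\ge1$. Set

$$W_n=\zeta(2^ny)\,W+\left(1-\zeta(2^ny)\right)4^{-n}.$$

Then $W_n\to W$ and $W_n'\to W'$ uniformly. The corresponding forms obey $-|p|\le K_n\le p^2/m$, so a subsequence converges weakly on $H^1$. The limit $K$ inherits (a) and (b). It inherits (c) because $W_np\phi\to Wp\phi$ in $H^1$.

Finally, the Euclidean Green functions for $W_n$ and $W$ both lie, as forms, between the Dirichlet and Neumann Green functions of the strip $y>2^{-n}$. These have a common limit because the surface is complete. The difference between the Green functions solves a homogeneous elliptic equation, so it tends to zero locally with all derivatives. It supplies the Cauchy data for the difference of the Lorentzian two-point functions. Hence (d) passes to the limit. ∎

### 3.4 The bound

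**Lemma 2.** *Let $f,\theta\in C_0^\infty(I)$ be real, and put $F=f^2$ and $V=W-\theta f$. For $m\ge1$,*

$$\int FT_m\ge-\frac{\|f'\|^2}{8\pi},\tag{12}$$

$$\int F\left[T_m+\frac{W''''}{120\pi m^2}\right]\ge-\frac{\|\theta\|_\infty^2}{280\pi m^4}\left(\|F\|_3^2+\frac{2\|F\|_{7/2}^2}{9m}\right)-\frac{C\|V\|_{H^1}\|F\|_{H^{11/2}}}{m^{5/2}} .\tag{13}$$

*Proof.* Let $\varrho\ge0$ be an even mollifier supported in $[-1,1]$, with unit integral. By (d),

$$4\int FT_m=\lim_{\Lambda\to\infty}\int dq\,|\hat\varrho(q/\Lambda)|^2K(fe_q,fe_q).\tag{14}$$

The integrand is even in $q$, and $K\ge p-|p|$ by (a). So (14) is at least

$$-2\int_0^\infty dq\int_0^\infty dq'\,2q'\,\frac{|\hat f(q+q')|^2}{4\pi^2}=-\frac{\|f'\|^2}{2\pi}.$$

This proves (12), by the argument of Fewster (2000).

For (13), split $fe_q$ into its two frequency parts. The cross terms in (14) converge absolutely, since one part always decays rapidly in $H^1$ as $|q|\to\infty$. The two diagonal terms are nonnegative by (a), and their integrals are equal because $K$ is real. By Fatou's lemma and dominated convergence,

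$$4\int FT_m=2\mathcal N+2\operatorname{Re}\mathcal O,\tag{15}$$

where

$$\mathcal N=\int dq\,K\big((fe_q)_+,(fe_q)_+\big)<\infty,\qquad\mathcal O=\iint_{q,q'>0}\frac{\hat F(q+q')}{2\pi}K(e_{-q'},e_q).\tag{16}$$

Thus $\mathcal N$ is the trace of each of the positive forms $\phi\mapsto K((f\phi)_\pm,(f\phi)_\pm)$ on $L^2$.

Stationarity, in the form (c), gives for $q,q'>0$

$$m^2\frac{q+q'}{qq'}K(e_{-q'},e_q)=-\frac{qq'}\pi\overline{\hat W(q+q')}-q'K(We_{-q'},e_q)-qK(e_{-q'},We_q).\tag{17}$$

To justify inserting this in $\mathcal O$, first cut $\hat F(\xi)$ off smoothly for $\xi<\varepsilon$. Then $\hat F(q+q')/(q+q')$ is the restriction of a Schwartz function to the quadrant. It is therefore a rapidly convergent sum of products, and (c) applies to each product after multiplication by $qq'$. By rescaling, the discarded piece has trace norm $O(\varepsilon)$. The estimates below are uniform in $\varepsilon$, so the cutoff can be removed.

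The first term of (17) is evaluated using

$$\int_0^\xi q^2(\xi-q)^2dq=\frac{\xi^5}{30},\qquad\operatorname{Re}\int_0^\infty\xi^4\hat F\,\overline{\hat W}\,d\xi=\pi\int F''''W .\tag{18}$$

The other two terms contribute equally, because $K(e_{-q'},We_q)=K(We_{-q},e_{q'})$. With

$$\mathcal R[W]=\iint_{q,q'>0}\frac{\hat F(q+q')}{2\pi}\frac{qq'^2}{q+q'}K(We_{-q'},e_q),\tag{19}$$

we obtain the identity

$$\int F\left[T_m+\frac{W''''}{120\pi m^2}\right]=\frac{\mathcal N}2-\frac{\operatorname{Re}\mathcal R[W]}{m^2}.\tag{20}$$

The term subtracted in (10) has reappeared exactly. It remains to bound $\mathcal R[W]=\mathcal R[\theta f]+\mathcal R[V]$, with $K$ held fixed.

For positive frequency $\chi$, put $\|\chi\|_*^2=2\|\chi\|_{1/2}^2+\|\chi\|_1^2/m$. Apply the Cauchy–Schwarz inequality to the positive forms $Z\mp p$, and use (b). For any $a\in H^1$ this gives

$$|K(a_\pm,\chi)|\le K(a_\pm,a_\pm)^{1/2}\|\chi\|_* .\tag{21}$$

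Expand the $q'$ dependence of the kernel in (19) in orthonormal Laguerre functions. Then $\mathcal R[\theta f]=\sum_iK(f\theta\phi_i,\chi_i)$, with the $\phi_i$ orthonormal and the $\chi_i$ of positive frequency. By Parseval's formula,

$$\Xi:=\sum_i\|\chi_i\|_*^2=\iint\frac{|\hat F(q+q')|^2}{4\pi^2}\frac{q^2q'^4}{(q+q')^2}\left(2q+\frac{q^2}m\right)=\frac{\|F\|_3^2}{560\pi}+\frac{\|F\|_{7/2}^2}{2520\pi m}.$$

Since $\mathcal N$ is a trace,

$$\sum_iK\big((f\theta\phi_i)_\pm,(f\theta\phi_i)_\pm\big)\le\|\theta\|_\infty^2\,\mathcal N .$$

So (21) gives $|\mathcal R[\theta f]|\le2\|\theta\|_\infty\sqrt{\mathcal N\,\Xi}$. No derivative of $\theta$ has been used. Minimizing over $\mathcal N$,

$$\frac{\mathcal N}2-\frac{|\mathcal R[\theta f]|}{m^2}\ge-\frac{2\|\theta\|_\infty^2\,\Xi}{m^4},$$

which is the first term of (13).

For $\mathcal R[V]$, multiply the kernel by $1+q'^2$ before expanding. Then $\mathcal R[V]=\sum_iK(a_i,\tilde\chi_i)$, with $a_i=V(1+p^2)^{-1}\phi_i$ and $\sum_i\|\tilde\chi_i\|_*^2\le C\|F\|_{H^{11/2}}^2$. By (b), in terms of the Hilbert–Schmidt norm,

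$$\sum_iK(a_{i\pm},a_{i\pm})\le m^{-1}\|pV(1+p^2)^{-1}\|_{HS}^2\le Cm^{-1}\|V\|_{H^1}^2 .$$

Another use of (21) gives the last term of (13). ∎

We now insert Lemma 2 in (10), using (12) for $l\le L$ and (13) for $l>L$. The sums needed are

$$\sum_{l=1}^L(2l+1)=L(L+2),\qquad\sum_{l>L}\frac{2l+1}{m_l^4}=\frac1{(L+1)^2},\qquad s_L:=\sum_{l=1}^L\frac{2l+1}{m_l^2}\le2+2\ln L .$$

Also $m_l\ge L+1$ for $l>L$, and $\sum(2l+1)m_l^{-5/2}$ converges. With Section 3.1, this proves the following.

**Theorem 1.** *Suppose a Hadamard state satisfies $\langle\tilde T_{kk}\rangle_\omega\le\mathcal T(\sigma)$ at all times, with $\mathcal T$ continuous. For $f,\theta,F,V$ as in Lemma 2 and any integer $L\ge1$,*

$$\begin{aligned}\int F\mathcal T\ge{}&\left(\beta_0+\frac{s_L}{240\pi^2}\right)\int WF''''-\frac{L(L+2)}{16\pi^2}\|f'\|^2\\&-\frac{\|\theta\|_\infty^2}{560\pi^2(L+1)^2}\left(\|F\|_3^2+\frac{2\|F\|_{7/2}^2}{9(L+1)}\right)-C\|V\|_{H^1}\|F\|_{H^{11/2}} .\end{aligned}\tag{22}$$

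The integer $L$ is a free parameter, and all partial waves are included. Derivatives of the metric enter only through $V$, which we shall confine to the asymptotic regions.

## 4. The general constraint

**Theorem 2.** *There are universal constants $c,C>0$ with the following property. Let an asymptotically flat wormhole (3), with $r_0\ge l_p$, solve (5) for some Hadamard state. If $\alpha\ne0$, assume also that $|\alpha|\,l_p^2\sup|R|\le c/\eta$. Then (2) holds.*

*Proof.* We apply Theorem 1 with $\mathcal T$ equal to the right side of (8). The choice $f=y^2$ would give $\int Fy''/y^3=-\mathcal E$, but its higher derivatives are uncontrolled. We therefore smooth it on a scale proportional to $y$.

*The sampling function.* Put $\delta=c_0/(\kappa\eta)$, where $c_0\le1/8$ is a small universal constant, and $h_j=2^{-j}$. Let $y_j$ be the convolution of $y$ with $\varrho$ rescaled to width $\delta h_j$. For a large integer $J$, define

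$$P_j(z)=z^2\left[\zeta(2^jz)-\zeta(2^{j-1}z)\right],\qquad f=\sum_{j=0}^JP_j(y_j).$$

We have $|y_j-y|\le\kappa\delta h_j$. Wherever $P_j(y_j)\neq0$, the whole averaging window lies in $I_j=\{h_j/4\le y\le4h_j\}$. So $f\in C_0^\infty(I)$. No point lies in more than five of the $I_j$, and $|P_j^{(n)}|\le Ch_j^{2-n}$ for $n\le6$. Hence

$$|f-y^2\zeta(2^Jy)|\le C\kappa\delta\,y^2 .\tag{23}$$

By (7) and dominated convergence, if $c_0$ is small enough,

$$\limsup_{J\to\infty}\int\frac{Fy''}{y^3}\le-\mathcal E+C\kappa\delta\eta\,\mathcal E\le-\frac{\mathcal E}2 .\tag{24}$$

*Its derivatives.* On the support of $P_j(y_j)$, the usual convolution estimates give, for $1\le i\le6$,

$$|y_j^{(i)}|\le Ch_j(\delta h_j)^{-i},\qquad\int|y_j^{(i)}|^2\le C(\delta h_j)^{2-2i}\int_{I_j}y'^2,$$

and, for $2\le i\le6$,

$$\int|y_j^{(i)}|\le C(\delta h_j)^{2-i}h_j^{-1}\int_{I_j}y|y''| .$$

In particular $\|f'\|^2\le C\mathcal E$.

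For $1\le n\le6$, each term of $F^{(n)}$ is $O(y^{4-d})$ times a product of $d\ge1$ factors $y_j^{(i)}$, whose orders $i$ sum to $n$. Bound all the factors pointwise, or keep one of them in $L^2$. This gives

$$|F^{(n)}|\le C\delta^{-n}y^{4-n},\qquad\|y^{n-4}F^{(n)}\|^2\le C\delta^{2-2n}\mathcal E .\tag{25}$$

For $n\ge2$, each term has either a factor with $i\ge2$, which we keep in $L^1$, or two factors with $i=1$, which we keep in $L^2$. Hence

$$\int y^{n-4}|F^{(n)}|\le C\delta^{2-n}\eta\,\mathcal E .\tag{26}$$

None of these constants depends on $J$ or on the geometry.

*The asymptotic regions.* Take $\theta=\zeta(2^{J-1}y)\,W/f$. On its support $f\ge y^2/2$ by (23), so $\|\theta\|_\infty\le2$. The remainder $V$ is supported where $y\le2^{1-J}$.

For a fixed geometry, asymptotic flatness gives $\|V\|_{H^1}=O(2^{-3J/2})$. The pointwise bound in (25) gives $\|F^{(5)}\|=O(2^{J/2})$ and $\|F^{(6)}\|=O(2^{3J/2})$, so $\|F\|_{H^{11/2}}=O(2^J)$. The last term of (22) therefore vanishes as $J\to\infty$.

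*The remaining quantum terms.* Choose $L=\lceil1/\delta\rceil$. By (25) and (26),

$$\|F\|_3^2\le C\delta^{-4}\mathcal E,\qquad\|F\|_{7/2}^2\le\|F\|_3\|F\|_4\le C\delta^{-5}\mathcal E,\qquad\int|WF''''|\le C\delta^{-2}\eta\,\mathcal E .$$

So the other terms of (22) are at least $-C\delta^{-2}\eta\,\mathcal E\,(1+|\ln l_p|+|\ln\delta|)$.

*The local terms.* We use $F\le Cy^4$, $W\le y^2$, $y^2|\varphi|\le1$, $|\varphi'|=|y'|/y$ and $y^2|\varphi''|\le y|y''|+y'^2$. The first and third integrals in (9) are at most $C\eta\mathcal E$ in modulus. The fourth and fifth are at most $C\kappa^2\eta\mathcal E$. For the second,

$$W|(\varphi F'')''|\le|F''''|+2|y'||F'''|+(y|y''|+y'^2)|F''| ,$$

which integrates to at most $C\delta^{-2}\eta\mathcal E$ by (25) and (26). The $\beta$ term is at most $C|\beta|\delta^{-2}\eta\mathcal E$. The $\alpha$ term is at most

$$C|\alpha|\sup|R|\int\left(y^{-2}|F''|+y^{-3}|F'y'|+y|y''|+y'^2\right)\le C|\alpha|\sup|R|\;\eta\,\mathcal E .$$

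Combining these estimates with (24), and dividing by $\mathcal E$,

$$\frac1{8\pi l_p^2}\le C\eta\,\delta^{-2}\left(1+|\beta|+|\ln l_p|+|\ln\delta|\right)+C\eta|\alpha|\sup|R| .$$

For small $c$, the last term is at most half the left side. If $\kappa\eta\ge1/l_p$, then (2) is immediate. Otherwise $|\ln\delta|\le|\ln l_p|+C$. Restoring $r_0$ gives (2). ∎

Both sides of the inequality were proportional to $\mathcal E$. This is why it does not help to make the net null energy small.

## 5. Visser–Kar–Dadhich wormholes

Suppose that $\rho+p_r\le0$ everywhere, that $\Phi\le0$, and that $\Phi\to0$ at both ends. Then $r_\lambda$ increases from $-1$ to $1$, so $\kappa=\eta=1$. Theorem 2 gives

$$r_0\le C\,l_p\sqrt{1+|\beta|+\ln(r_0/l_p)} .\tag{27}$$

The piecewise $R=0$ model of Visser et al. (2003) has $b=r_0$. With $s=\sqrt{1-r_0/r}$, its red-shift function is

$$e^\Phi=\epsilon+(1-\epsilon/\epsilon_s)s\quad(s<\epsilon_s),\qquad e^\Phi=s\quad(s\ge\epsilon_s).$$

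For $0<\epsilon\le1$ we have $\Phi\le0$. Moreover $|r_\lambda|=se^{-\Phi}$ rises from 0 to 1 and then stays constant. The corners of the metric can be smoothed while keeping $r(\lambda)$ convex and $\Phi\le0$. Every such smoothing obeys (27), whatever $\epsilon$, $\epsilon_s$ and the smoothing length may be. If $\alpha\ne0$, the smoothing must also respect the condition on $R$ in Theorem 2.

The same conclusion covers:

- every spatially Schwarzschild wormhole with $p_r\le0$ and $\Phi\le0$, with $\Phi\to0$ at both ends;
- smoothed thin-shell wormholes made from two Schwarzschild exteriors (Visser, 1989);
- the "absurdly benign" wormholes of Morris & Thorne (1988), with $\Phi=0$ and $b=r_0[1-(r-r_0)/a_0]^2$ in a band of width $a_0$.

Ford & Roman (1996) found that the last family passes the QI test for sufficiently small $a_0$. The width $a_0$ does not appear in (27).

## 6. Kuhfittig's wormholes

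Kuhfittig (2005) proposed a traversable throat with $b_0'=1$, for which (1) is empty. Fewster & Roman (2005b) left open whether its exotic region could be cut off in a way consistent with the QIs and the tidal constraints.

Consider any smooth two-ended completion with a single exotic layer. By this we mean that $\rho+p_r\le0$ on an interval $[\lambda_-,\lambda_+]$ and $\rho+p_r\ge0$ outside it. For $\lambda>\lambda_+$, $r_\lambda$ decreases to a limit which is at least 1, so $1\le r_\lambda\le\kappa$. Therefore

$$\int_{\lambda_+}^\infty\frac{|r_{\lambda\lambda}|}r\,d\lambda\le\frac{\kappa-1}{r(\lambda_+)}\le(\kappa-1)\int_{\lambda_+}^\infty\frac{r_\lambda^2}{r^2}\,d\lambda .$$

The other end is treated in the same way. Since $\int r_{\lambda\lambda}\,d\lambda/r=\mathcal E$, it follows that $\eta\le2\kappa-1$. Under the hypotheses of Theorem 2,

$$r_0\le C\,\kappa^{5/2}\,l_p\sqrt{1+|\beta|+\ln(r_0/l_p)} .\tag{28}$$

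Neither $b_0'$ nor the length of the throat appears, so slow flaring does not help. The remaining freedom is $\kappa=\sup e^{-\Phi}\sqrt{1-b/r}$. For $b\ge0$, a large value requires a large red-shift at a place where the wormhole is already flaring out. A red-shift at the throat itself, as in the VKD models, is not enough. For a one metre throat and $\beta$ of order one, $\kappa$ would have to be at least about $10^{13}$, up to a universal factor.

## 7. Summary of results

We proved a null-contracted QI for the electromagnetic field on static, spherically symmetric, two-ended wormholes. It requires no short sampling time assumption and no control of the curvature in the throat. With the semiclassical Einstein equation it gives the bound (2), for every Hadamard state and with any additional matter obeying the radial NEC. The thin bands and slowly flaring throats allowed by (1) are excluded at macroscopic size, unless $\kappa$ or $\eta$ is enormous or an $R^2$ term in the action becomes important.

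The argument has definite limits. It uses conformal invariance, so it does not cover the minimally coupled scalar field of Fewster & Roman. It uses the whole radial null line, so it does not apply to wormholes with both mouths in one universe, such as that of Maldacena et al. (2023), or to time-dependent geometries. We have not evaluated the constant in (2), and we do not know whether the powers of $\kappa$ and $\eta$ can be lowered.

## References

Brown M.R., Ottewill A.C., 1985, Phys. Rev. D 31, 2514

Brown M.R., Ottewill A.C., 1986, Phys. Rev. D 34, 1776

Christensen S.M., 1976, Phys. Rev. D 14, 2490

Fewster C.J., 2000, Class. Quantum Grav. 17, 1897

Fewster C.J., Pfenning M.J., 2003, J. Math. Phys. 44, 4480

Fewster C.J., Roman T.A., 2005a, Phys. Rev. D 72, 044023

Fewster C.J., Roman T.A., 2005b, gr-qc/0510079

Fewster C.J., Smith C.J., 2008, Ann. Henri Poincaré 9, 425

Flanagan É.É., 1997, Phys. Rev. D 56, 4922

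Flanagan É.É., Wald R.M., 1996, Phys. Rev. D 54, 6233

Fliss J.R., Freivogel B., 2022, SciPost Phys. 12, 084

Fliss J.R., Freivogel B., Kontou E.-A., 2023, SciPost Phys. 14, 024

Ford L.H., 1978, Proc. Roy. Soc. Lond. A 364, 227

Ford L.H., Roman T.A., 1996, Phys. Rev. D 53, 5496

Freivogel B., Krommydas D., 2018, JHEP 12, 067

Graham N., Olum K.D., 2007, Phys. Rev. D 76, 064001

Jiang S., Jiang J., 2026, arXiv:2603.01003

Khatsymovsky V.M., 1994, Phys. Lett. B 320, 234

Komargodski Z., Schwimmer A., 2011, JHEP 12, 099

Kontou E.-A., 2024, Universe 10, 291

Kontou E.-A., Olum K.D., 2015, Phys. Rev. D 92, 124009

Kuhfittig P.K.F., 2005, gr-qc/0508060

Maldacena J., Milekhin A., Popov F., 2023, Class. Quantum Grav. 40, 155016

Mazur P.O., Mottola E., 2001, Phys. Rev. D 64, 104022

Morris M., Thorne K., 1988, Am. J. Phys. 56, 395

Pusz W., Woronowicz S.L., 1975, Rep. Math. Phys. 8, 159

Sahlmann H., Verch R., 2000, Commun. Math. Phys. 214, 705

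Visser M., 1989, Nucl. Phys. B 328, 203

Visser M., Kar S., Dadhich N., 2003, Phys. Rev. Lett. 90, 201102

Wald R.M., Yurtsever U., 1991, Phys. Rev. D 44, 403

Wall A.C., 2010, Phys. Rev. D 81, 024038

Yurtsever U., 1995, gr-qc/9501040
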